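\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand\diam{\operatorname{diam}}
\newcommand\dist{\operatorname{dist}}
\newcommand\conn{\overset{\mathcal L_\alpha}{\longleftrightarrow}}

\begin{document}
\title{Phase transition in loop percolation by counting chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider percolation of a Poisson ensemble of random walk loops with
intensity $\alpha$ and killing parameter $\kappa$. Chang and Sapozhnikov proved
that on $\mathbb Z^d$, $d\geq3$, the critical intensity is positive for
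$\kappa=0$, whereas there is no sub-critical phase for $\kappa<0$, or for
$\kappa=0$ on a recurrent graph. We give a short proof of this theorem.

Positivity of the critical intensity follows from a single union bound, without
renormalization or the Gaussian free field. We treat two loops as neighbours
when their distance is at most, roughly, the smaller of their diameters. Along a
shortest chain of $k$ such loops, the dyadic scale goes down by at most $4k$ in
total, and this makes the sum over chains geometric. For small $\alpha$, the same
sum bounds the one-arm probability by $n^{2-d+C\alpha}$.
\end{abstract}

\section{Introduction}

Let $(V,E)$ be a connected, locally finite, simple graph, and let $Q$ be the
transition matrix of its simple random walk. For $\kappa>-1$, the weight of a
nearest neighbour path $\gamma=(x_0,\dots,x_n)$ is
\[
w_\kappa(\gamma)=(1+\kappa)^{-n}\,Q(x_0,x_1)\cdots Q(x_{n-1},x_n).
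\]
A based loop is a path with $n\geq2$ steps and $x_n=x_0$. A loop is a class of
based loops modulo cyclic shifts. A loop $\ell$ with $n$ steps has mass
\begin{equation}\label{eq:mu}
\mu_\kappa(\ell)=\frac1n\sum_{\dot\ell}w_\kappa(\dot\ell),
\end{equation}
where $\dot\ell$ runs over the distinct representatives of $\ell$. For
$\alpha>0$, we denote by $\mathcal L_{\alpha,\kappa}$ the Poisson process of loops
with intensity $\alpha\mu_\kappa$. Thus distinct loops belong to
$\mathcal L_{\alpha,\kappa}$ independently, and $\ell$ does so with probability
$1-e^{-\alpha\mu_\kappa(\ell)}$.

The edges used by the loops of $\mathcal L_{\alpha,\kappa}$ are declared open. On
$\mathbb Z^d$, let $\theta(\alpha,\kappa)$ be the probability that the open cluster
of $0$ is infinite, and put
\[
\alpha_c=\inf\{\alpha>0:\theta(\alpha,0)>0\},\qquad
\kappa_c(\alpha)=\inf\{\kappa>-1:\theta(\alpha,\kappa)=0\}.
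\]

\medskip

These ensembles are discrete versions of the Brownian loop soup of Lawler and
Werner \cite{LW04}; see \cite{LeJ11} and \cite[Chapter~9]{LL10} for the general
theory. Their clusters were studied by Le Jan and Lemaire \cite{LJL13}, who
observed that $\alpha_c<\infty$. Indeed, the loops with two steps already produce
Bernoulli bond percolation with parameter $1-e^{-\alpha/(2d)^2}$. Our aim is to give
a simple proof of the main theorem of Chang and Sapozhnikov.

\begin{thm}[{\cite[Theorem~1.1]{CS16}}]\label{thm:main}
On $\mathbb Z^d$, $d\geq3$,
\begin{itemize}\itemsep0pt
\item[(1)] $\alpha_c>0$,
\item[(2)] $\kappa_c(\alpha)\geq0$ for every $\alpha>0$.
\end{itemize}
On a connected recurrent graph,
\begin{itemize}
\item[(3)] for $\kappa=0$ and every $\alpha>0$, the vertices almost surely form a
single open cluster.
\end{itemize}
\end{thm}

The difficult statement is (1). For $d=3,4$, the loops through a given vertex
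cover infinitely many vertices on average, so the usual domination by a
Galton--Watson process fails. We know of two proofs for all $d\geq3$. The one in
\cite{CS16} bounds annulus crossing probabilities by a recursion over scales,
similar to that of Gou\'er\'e \cite{Gou08}, and then explores the cluster through
a sequence of annuli with random radii, whose moments have to be controlled. The
one of Lupu \cite{Lup16} gives the explicit bound $\alpha_c\geq\frac12$. It uses
Le Jan's isomorphism, a coupling of the clusters with the signs of the Gaussian
free field (see also \cite{LW16}), and the uniqueness of the infinite cluster. For
Brownian loops, the analogous statement is deduced from results on fractal
percolation \cite{SW12,JL26}.

\medskip

We show that a first moment computation is enough, provided that one counts the
right chains of loops. The only inputs are the upper bound on the Green function
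and the Dirichlet principle. The computation gives the following estimate, in
which $\partial B(0,n)=\{z:\|z\|_\infty=n\}$ and the arrow stands for connection
by an open path.

\begin{thm}\label{thm:onearm}
For $d\geq3$, there exists $C_0=C_0(d)<\infty$ such that for all
$0<\alpha\leq1/C_0$ and $n\geq1$,
\[
\mathbb P\Big[0\overset{\mathcal L_{\alpha,0}}{\longleftrightarrow}\partial B(0,n)\Big]
\leq n^{2-d+C_0\alpha}.
\]
\end{thm}

For $\alpha<1/C_0$, the right hand side tends to $0$. Hence
$\alpha_c\geq1/C_0$, which is Theorem~\ref{thm:main}(1). This constant is much
smaller than Lupu's.

The exponent improves on \cite[Theorem~1.3]{CS16}, where $C/\log\frac1\alpha$
appears in place of $C_0\alpha$, but it is not new. For $d=3$, Gao \cite{Gao26}
obtained it from a recursion for capacities, and showed that a correction of
order $\alpha$ is necessary. Sharper asymptotic bounds are known for $d=4$
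\cite{Vog26} and for $d\geq5$ \cite[Theorem~1.4]{CS16}. Our contribution is the
proof.

\medskip

Its idea is as follows. When chains of loops are counted, a step to a larger loop
contributes a small factor, and a step to a much smaller loop contributes a large
one. We enlarge the notion of a chain, and allow a jump between two loops whenever
their distance is at most the size of the smaller one. In a shortest chain of this
kind, two large loops which are not consecutive are far apart, so it takes many
small loops to join them. Each of these brings a factor $\alpha$, and together they
pay for the step down.

The ingredients have precedents. Path counting goes back to Broadbent and
Hammersley \cite{BH57}, and Hall \cite{Hal85} applied a first moment argument to
random balls sorted by size. Gracar, L\"uchtrath and M\"orters \cite{GLM21} count
paths without shortcuts in random connection models. Comparing the distance
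between two sets with the smaller diameter is familiar from the contours of
Fr\"ohlich and Spencer \cite{FS82}. The closest argument is that of Vogel
\cite{Vog26} on the logarithmic correction in $d=4$. He removes stretches of very
small loops from a chain, and sums over the remaining scales by means of a
deterministic bound on their variation. Our Lemma~\ref{lem:descent} is a bound of
the same type. In \cite{Vog26}, the removed connections are controlled by the BK
inequality and by a sub-criticality estimate for truncated ensembles taken from
\cite{Gao26}. Here the jumps are deterministic, so no percolation estimate is
needed as an input.

\bigskip

{\it Outline of the paper.}
Section~\ref{sec:prelim} recalls two facts about random walk and derives from them
a bound on the loop measure. Theorem~\ref{thm:onearm}, and with it
Theorem~\ref{thm:main}(1), is proved in Section~\ref{sec:onearm}. Statements (2)
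and (3) are proved together in Section~\ref{sec:general}. Two questions are left
for Section~\ref{sec:open}.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Notation}

Under $\mathbb P^x$, $(X_n)_{n\geq0}$ is a simple random walk from $x$. We set
$\tau(K)=\inf\{n\geq0:X_n\in K\}$ and $\tau^+(K)=\inf\{n\geq1:X_n\in K\}$. The
total weight of the paths from $x$ to $y$ is
\[
G_\kappa(x,y)=\sum_{n\geq0}(1+\kappa)^{-n}Q^n(x,y)\in[0,\infty].
\]
The index $\kappa$ is dropped when it equals $0$.

On $\mathbb Z^d$, distances and diameters refer to the supremum norm $\|\cdot\|$,
and $B(x,r)=\{z\in\mathbb Z^d:\|z-x\|\leq r\}$ for real $r$. In geometric
statements, a loop stands for the set of its vertices. The \emph{scale} of a loop
$\ell$ is the integer $h(\ell)\geq0$ such that
\[
2^{h(\ell)}\leq\diam(\ell)<2^{h(\ell)+1}.
\]
We write $t^+=\max(t,0)$. All constants depend only on $d$.

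\subsection{Facts about random walk}

Let $d\geq3$. By \cite[Theorem~4.3.1]{LL10},
\begin{equation}\label{eq:green}
G(x,y)\leq C\|x-y\|^{2-d}\qquad\text{for }x\neq y.
\end{equation}
We also use the Dirichlet principle, see e.g.\ \cite[Chapter~2]{LP16}. If
$K\subset U$ are finite subsets of $\mathbb Z^d$, and the function $f$ equals $1$
on $K$ and $0$ outside $U$, then
\begin{equation}\label{eq:dirichlet}
\sum_{a\in K}\mathbb P^a[\tau(U^c)<\tau^+(K)]
\leq\frac1{2d}\sum_{\{y,z\}\in E}(f(y)-f(z))^2 .
\end{equation}

\subsection{An estimate on the loop measure}

The next lemma is a variant of \cite[Lemma~2.7(a)]{CS16}. We prove it directly,
without Harnack's inequality.

\begin{lem}\label{lem:loops}
For $d\geq3$, $x\in\mathbb Z^d$, $r\geq\frac14$ and $s\geq1$,
\[
\mu\big(\ell:\ \ell\cap B(x,r)\neq\emptyset,\ \diam(\ell)\geq s\big)
\leq C\max\big\{(r/s)^{d-2},(r/s)^d\big\}.
\]
\end{lem}

\begin{proof}
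We may take $x=0$. Assume first that $s\geq4r$, and put $K=B(0,r)$ and
$U=\{z:\|z\|<s/2\}$. Each loop in question visits both $K$ and $U^c$. It therefore
has a representative which starts in $K$ and reaches $U^c$ before coming back to
$K$. The sum in \eqref{eq:mu} consists of at most $n$ equal terms, so the mass of
the loop is at most the weight of this representative. The total mass is thus at
most
\[
\sum_{a\in K}\mathbb E^a\Big[1_{\{\tau(U^c)<\tau^+(K)\}}\,G(X_{\tau(U^c)},a)\Big]
\leq Cs^{2-d}\sum_{a\in K}\mathbb P^a[\tau(U^c)<\tau^+(K)],
\]
where we used \eqref{eq:green} and $\dist(K,U^c)\geq s/4$. Apply
\eqref{eq:dirichlet} to $f(z)=\min\{1,(2-\|z\|/r)^+\}$. This function changes by at
most $1/r$ along an edge, and only along edges which meet $B(0,2r)$. There are at
most $2d(8r)^d$ such edges, so the last sum is at most $8^dr^{d-2}$.

If $s<4r$, cover $B(0,r)$ by at most $C(r/s)^d$ boxes of radius $s/4$, and apply the
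first case to each of them.
\end{proof}

We will use the lemma in the following form. If $g,h\geq0$ are integers and
$A\subset\mathbb Z^d$ is a non-empty set with $\diam(A)<2^{g+1}$, then
\begin{equation}\label{eq:step}
\mu\big(\ell:\ h(\ell)=h,\ \dist(A,\ell)\leq2^g\big)
\leq C_1\,2^{-(d-2)(h-g)+2(g-h)^+}.
\end{equation}
Indeed, for a fixed $x\in A$, all these loops meet $B(x,3\cdot2^g)$ and have diameter
at least $2^h$.

\section{One-arm connectivity: proof of Theorem~\ref{thm:onearm}}\label{sec:onearm}

The case $n=1$ is trivial, so we fix $n\geq2$. Any sequence of loops
$\ell_1,\dots,\ell_k$ is completed by the two sets $\ell_0=\{0\}$ and
$\ell_{k+1}=\partial B(0,n)$, and we put
\[
h_0=0,\qquad h_i=h(\ell_i)\quad(1\leq i\leq k),\qquad h_{k+1}=\infty .
\]

\begin{defn}
The terms $\ell_i$ and $\ell_j$ are \emph{close} if
$\dist(\ell_i,\ell_j)\leq2^{\min(h_i,h_j)}$. A \emph{chain} is a sequence of
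$k\geq1$ distinct loops such that, for $0\leq i<j\leq k+1$, the terms $\ell_i$ and
$\ell_j$ are close if and only if $j=i+1$. Its \emph{descent} is
\[
D=\sum_{i=0}^{k-1}(h_i-h_{i+1})^+ .
\]
\end{defn}

If $0\conn\partial B(0,n)$, then $\mathcal L_\alpha$ contains a chain. Indeed, an
open path from $0$ to $\partial B(0,n)$ provides a sequence of loops of
$\mathcal L_\alpha$ in which consecutive terms, including $\ell_0$ and $\ell_{k+1}$,
are close. Take a shortest sequence with this property. It is non-empty since
$n\geq2$. It has neither a repeated loop nor a close pair of non-consecutive terms,
since either would allow us to shorten it.

The key step is the following deterministic lemma.

\begin{lem}\label{lem:descent}
Every chain of $k$ loops satisfies $D\leq4k$ and $2^{h_k}\geq2^{-6k}n$.
\end{lem}

We first deduce the theorem, and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:onearm}]
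The loops of a chain are distinct, so they all belong to $\mathcal L_\alpha$ with
probability at most $\prod_{i=1}^k\alpha\mu(\ell_i)$. Fix $k$ and a sequence
$h_1,\dots,h_k$ which is the sequence of scales of some chain. We sum this product
over $\ell_k,\ell_{k-1},\dots,\ell_1$, in this order, using \eqref{eq:step} with
$A=\ell_{i-1}$ for the sum over $\ell_i$. The probability that $\mathcal L_\alpha$
contains a chain with these scales is then at most
\begin{equation}\label{eq:fixed}
(C_1\alpha)^k\,2^{-(d-2)h_k+2D}.
\end{equation}
Let $\epsilon\in(0,1]$ and $T=\sum_{i=1}^k|h_i-h_{i-1}|=h_k+2D$. By
Lemma~\ref{lem:descent},
\begin{align*}
2^{-(d-2)h_k+2D}
&=2^{-(d-2-\epsilon)h_k}\cdot2^{(2+2\epsilon)D}\cdot2^{-\epsilon T}\\
&\leq n^{2-d+\epsilon}\,2^{6(d-2)k}\cdot2^{16k}\cdot2^{-\epsilon T}.
\end{align*}
A sequence of scales is determined by its increments, so
\[
\sum_{h_1,\dots,h_k}2^{-\epsilon T}
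\leq\Big(\sum_{j\in\mathbb Z}2^{-\epsilon|j|}\Big)^k
\leq\Big(\frac{2}{1-2^{-\epsilon}}\Big)^k\leq\Big(\frac4\epsilon\Big)^k.
\]
Summing \eqref{eq:fixed} over the scales and over $k$, we obtain
\[
\mathbb P\big[0\conn\partial B(0,n)\big]
\leq n^{2-d+\epsilon}\sum_{k\geq1}\Big(\frac{2^{6d+6}C_1\alpha}{\epsilon}\Big)^k .
\]
For $C_0=2^{6d+7}C_1$ and $\epsilon=C_0\alpha$, the series equals $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
For $1\leq m\leq k$, the loop $\ell_m$ has diameter less than $2\cdot2^{h_m}$, and
lies within distance $2^{h_m}$ of both $\ell_{m-1}$ and $\ell_{m+1}$. By the triangle
inequality,
\begin{equation}\label{eq:triangle}
\dist(\ell_i,\ell_j)\leq4\sum_{i<m<j}2^{h_m}\qquad\text{whenever }j\geq i+2.
\end{equation}

For an integer $h\geq1$, let $N_h$ be the number of indices $0\leq i<k$ with
$h_i\geq h>h_{i+1}$. Then $D=\sum_{h\geq1}N_h$. Given such an index $i$, let $j$ be the
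first index after $i$ with $h_j\geq h$. It exists because $h_{k+1}=\infty$, and
$j\geq i+2$. Hence $\ell_i$ and $\ell_j$ are not close, and by \eqref{eq:triangle},
\[
2^h<\dist(\ell_i,\ell_j)\leq4\sum_{i<m<j}2^{h_m}.
\]
For fixed $h$, the $N_h$ intervals $\{m:i<m<j\}$ are disjoint subsets of
$\{1,\dots,k\}$ on which $h_m<h$. Adding the corresponding inequalities, we get
$N_h\leq4\sum_{m=1}^k2^{h_m-h}\,1_{\{h_m<h\}}$. Therefore
\[
D\leq4\sum_{m=1}^k\ \sum_{h>h_m}2^{h_m-h}=4k .
\]

Finally, $h_m\leq h_k+D$ for all $m\leq k$. Thus \eqref{eq:triangle} with $i=0$ and
$j=k+1$ gives $n\leq4k\cdot2^{h_k+4k}\leq2^{h_k+6k}$.
\end{proof}

\begin{rem}
The proof also bounds annulus crossings. For integers $r\geq1$ and $n>3r$, take
$\ell_0=B(0,r)$ and $h_0=\lfloor\log_2(2r)\rfloor$. Then $\ell_0$ is not close to
$\partial B(0,n)$, and the estimates above hold with $h_k-h_0$ in place of $h_k$ and
$2^{-h_0}(n-r)$ in place of $n$. Hence, for $\alpha\leq1/C_0$,
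\[
\mathbb P\big[B(0,r)\conn\partial B(0,n)\big]
\leq\Big(\frac{2r}{n-r}\Big)^{d-2-C_0\alpha}.
\]
In particular, the crossing threshold $\alpha_1$ of \cite[Theorem~1.3(a)]{CS16} is
positive.
\end{rem}

\section{Negative killing and recurrent graphs}\label{sec:general}

In both remaining cases the Green function is infinite, and this forces every edge
to be open. The harmonic series below is the one used for recurrent graphs in
\cite[Section~7]{CS16}; it covers negative $\kappa$ as well.

\begin{prop}\label{prop:open}
On any graph $(V,E)$ as in the introduction, let $\alpha>0$ and $\kappa>-1$. If
$G_\kappa(x,x)=\infty$, then each edge $\{x,y\}$ is almost surely open.
\end{prop}

\begin{proof}
Consider the based loops whose first step is $x\to y$. Let $u\in(0,\infty]$ be the
total weight of those which make this step only once. By cutting before each
occurrence of the step, we see that those which make it exactly $k$ times have total
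weight $u^k$. Hence
\[
\sum_{k\geq1}u^k\geq w_\kappa\big((x,y,x)\big)\,G_\kappa(x,x)=\infty,
\]
and so $u\geq1$. If a loop with $n$ steps makes the step $x\to y$ exactly $k$ times,
then a proportion $k/n$ of its representatives begin with this step. By
\eqref{eq:mu},
\[
\mu_\kappa(\ell:\ \ell\text{ makes the step }x\to y)=\sum_{k\geq1}\frac{u^k}{k}=\infty .
\]
Therefore $\mathcal L_{\alpha,\kappa}$ almost surely contains such a loop.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
On a recurrent graph, $G_0(x,x)=\infty$ for all $x$. On $\mathbb Z^d$, the symmetry
of $Q$ and the Cauchy--Schwarz inequality give
\[
Q^{2n}(x,x)=\sum_{z\in B(x,n)}Q^n(x,z)^2\geq(2n+1)^{-d},
\]
so $G_\kappa(x,x)=\infty$ for all $x$ if $-1<\kappa<0$. In both cases, by
Proposition~\ref{prop:open} and the countability of $E$, almost surely all edges are
open. This proves (3). It also shows that $\theta(\alpha,\kappa)=1$ for $\kappa<0$,
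which gives (2).
\end{proof}

\section{Open problems}\label{sec:open}

\begin{itemize}\itemsep0pt
\item Our count uses only the position and the diameter of each loop. Can a count
which also uses their shapes recover the bound $\alpha_c\geq\frac12$?
\item The strict inequality $\alpha_c>\frac12$ is known for $d\geq5$ \cite{BDKM26}.
Does it hold for $d=3,4$? See the discussion in \cite{Gao26}.
\end{itemize}

\end{document}
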